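\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Square functions on arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local $Tb$ theorem for square functions with no growth or doubling condition on the measure or on the metric space, and with optimal conditions on the decay and smoothness of the kernel. The proof uses a Markov chain in place of random dyadic grids.
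\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a separable metric space, and let $\mu$ be a Borel measure on $X$ which is finite on balls. Balls are open. We replace $X$ by the support of $\mu$, so that $V(x,r) := \mu(B(x,r)) > 0$. Nothing else is assumed about $X$ or $\mu$. Put
\[
\theta_t f(x) = \int s_t(x,y)f(y)\,d\mu(y), \qquad Sf(x) = \Big(\int_0^\infty |\theta_t f(x)|^2\,\frac{dt}{t}\Big)^{1/2}.
\]
The kernel is a Borel function of $(t,x,y)$. Writing $D = t+d(x,y)$, we assume that for some $\kappa > 2$
\begin{equation}\label{eq:size}
|s_t(x,y)| \le \frac{\phi(t/D)}{V(x,\kappa D)}
\end{equation}
and
\begin{equation}\label{eq:smooth}
|s_t(x,y) - s_t(x,z)| \le \omega\Big(\frac{d(y,z)}{t}\Big)\frac{\phi(t/D)}{V(x,\kappa D)}, \qquad 0 < d(y,z) < t/2.
\end{equation}
Here $\phi, \omega\colon (0,1] \to (0,\infty)$ are non-decreasing and
\begin{equation}\label{eq:dini}
\int_0^1 \phi(u)\Big(\log\frac eu\Big)^{1/2}\frac{du}{u} < \infty, \qquad \int_0^1 \omega(u)\Big(\log\frac eu\Big)^{-1/2}\frac{du}{u} < \infty.
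\end{equation}

For a ball $B = B(z,r)$ let $\delta_B(x) = r - d(x,z)$, and let $\widehat B = \{(x,t):\, 0<t<\delta_B(x)\}$ be the tent over $B$. Our main result is the following.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[(a)] $\|Sf\|_{L^2(\mu)} \lesssim \|f\|_{L^2(\mu)}$ for all $f \in L^2(\mu)$.
\item[(b)] $\iint_{\widehat B} |\theta_t \chi_B(x)|^2\,d\mu(x)\frac{dt}{t} \lesssim \mu(B)$ for all balls $B$.
\item[(c)] There are $K \ge 1$ and $0 \le \gamma < 1$ such that for every ball $B$ one can find $b \in L^1(\mu)$, vanishing outside $B$, and a Borel set $F \subset B$ with
\begin{equation}\label{eq:accr}
\Big|\int b\,d\mu\Big| \ge \mu(B), \qquad |b| \le K \textup{ on } F, \qquad \int_{B\setminus F}|b|\,d\mu \le \gamma\mu(B)
\end{equation}
and
\begin{equation}\label{eq:test}
\int_B \int_{Kd(x,F) < t < \delta_B(x)} |\theta_t b(x)|^2\,\frac{dt}{t}\,d\mu(x) \le K\mu(B).
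\end{equation}
\end{itemize}
If they hold, then $S$ is of weak type $(1,1)$, and hence bounded on $L^p(\mu)$ for $1<p\le 2$. The $L^2$ and weak type bounds depend only on $\kappa, \phi, \omega, K$ and $\gamma$.

If every ball of $X$ is covered by $N$ balls of half the radius, the same holds for every $\kappa > 1$, with bounds depending also on $N$.
\end{thm}

\begin{cor}\label{cor:global}
Let $b \in L^\infty(\mu)$ satisfy $|\int_B b\,d\mu| \gtrsim \mu(B)$ for all balls $B$. Then \textup{(a)} holds if and only if
\begin{equation}\label{eq:global}
\iint_{\widehat B}|\theta_t b(x)|^2\,d\mu(x)\frac{dt}{t} \lesssim \mu(B)
\end{equation}
for all balls $B$. If $\mu$ is any Radon measure on $\R^n$ with the $\ell^\infty$ metric, it suffices that $\iint_{Q \times (0,\ell(Q))}|\theta_t b|^2\,d\mu\frac{dt}{t} \lesssim \mu(3Q)$ for all cubes $Q$.
\end{cor}

\begin{cor}\label{cor:weak}
Assume in addition that
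\begin{equation}\label{eq:xsmooth}
|s_t(x,y) - s_t(x',y)| \le \omega\Big(\frac{d(x,x')}{t}\Big)\frac{\phi(t/D)}{V(x,\kappa D)}, \qquad 0 < d(x,x') < t/2.
\end{equation}
Then \textup{(a)} holds provided that every ball $B = B(z,r)$ has $b$ and $F$ as in \eqref{eq:accr}, with $b=0$ outside $B$ and $\int_0^r |\theta_t b(x)|^2\frac{dt}{t} \le K$ for all $x \in F$.
\end{cor}

Neither condition in \eqref{eq:dini} can be weakened, and the threshold $2$ for $\kappa$ cannot be lowered.

\begin{thm}\label{thm:sharp}
\textup{(i)} Let $\omega$ be concave with $\omega(0+) = 0$, and suppose that one of the integrals in \eqref{eq:dini} diverges. Then on $\R$ with Lebesgue measure there is a kernel which satisfies \eqref{eq:size}, \eqref{eq:smooth}, \eqref{eq:xsmooth}, $\theta_t 1 = 0$ and \textup{(b)}, but not \textup{(a)}.

\textup{(ii)} If $0<\kappa<2$, then for any $\phi$ and $\omega$ there are a space $(X,d,\mu)$ and a kernel which satisfies \eqref{eq:size}, \eqref{eq:smooth} and \textup{(b)}, but not \textup{(a)}.
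\end{thm}

For Lebesgue measure, $T1$ and $Tb$ theorems of this kind go back to \cite{CJ} and \cite{S}. Martikainen and Mourgoglou \cite{MM} proved the global $Tb$ theorem for upper doubling measures on $\R^n$ and H\"older kernels. Local versions followed in \cite{MMO}, \cite{LM}, \cite{MM2} and \cite{MMV2}. The weakest testing conditions that we know of are those of Martikainen, Mourgoglou and Vuorinen \cite{MMV}, for measures of polynomial growth on $\R^n$ and kernels which are H\"older continuous in both variables. Lacey and Li \cite{LL} treated general pairs of weights on $\R^n$ for the classical and intrinsic $g$-functions. The non-homogeneous $Tb$ theorems on metric spaces known to us, from \cite{HM} to the recent \cite{MMP}, require geometric doubling of the space and a growth condition on the measure. Theorem \ref{thm:main} needs neither. For instance, if $\mu(B(x,r)) \le r^s$ in $\R^n$ or in a separable Hilbert space, and the kernel is a standard one of order $s$, then the bound does not depend on the ambient dimension.

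For singular integrals, the non-homogeneous $T1$ theorem holds under a $\log^{1/2}$-Dini condition \cite{GH}, and K.~Li \cite{Li} has recently proved the classical $T1$ theorem under the Dini condition. For square functions the Dini condition is the threshold for neither modulus. A power $(\log e/u)^{-a}$ is admissible as $\phi$ exactly when $a > 3/2$, and as $\omega$ exactly when $a > 1/2$.

Our proof runs a Markov chain whose $l$-th step has size at most $q^l$, for a fixed $q>1$, and which at each step stays in place with probability at least $1/2$. Read backwards, the chain produces martingales, as in Rota's theorem \cite{R}. Because it can stay in place, their energy controls oscillations over balls. This lets us compare $\theta_t f$ with $\theta_t 1$ times an average of $f$, in the manner of Coifman and Meyer \cite{CM}. Other constructions of averages for non-doubling measures are in \cite{T} and \cite{NT}. Rough test functions are handled by a change of measure, an idea taken from \cite{MMV}.

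It then remains to obtain a Carleson embedding from information on balls, with no covering theorem available. We do this by an induction on scales. It combines Bellman functions of the type used in \cite{NTV} with a choice of radius familiar from region growing \cite{LR}.

\begin{rem}
In \cite{MM} one has $V(x,r) \le \lambda(x,r)$, with $\lambda$ non-decreasing and doubling in $r$. The denominator in the kernel estimates there is
\[
t^\alpha\lambda(x,t) + |x-y|^\alpha\lambda(x,|x-y|) \gtrsim D^\alpha V(x,3D).
\]
So our assumptions hold with $\kappa = 3$ and $\phi(u) = \omega(u) = Cu^\alpha$, and the main theorem of \cite{MM} is a special case of Corollary \ref{cor:global}.

If $|\int b\,d\mu| \ge \mu(B)$ and $\|b\|_{L^p(\mu)}^p \lesssim \mu(B)$ for some $p>1$, then \eqref{eq:accr} holds with $F = B \cap \{|b| \le K\}$ and $K$ large. Thus (c) covers the $L^2$ testing of \cite{LM}, stated for balls. For such $b$, Corollary \ref{cor:weak} covers weak $L^s$ testing with any $s>0$, by Chebyshev's inequality.
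\end{rem}

\begin{rem}
We do not know whether $\kappa = 2$ is allowed in general spaces. We also do not treat $L^p$ testing with $p<2$ in the absence of \eqref{eq:xsmooth}, which in \cite{MM2} leads to an $L^p$ bound instead of (a). In its own setting, \cite{MMV} has further features which we do not pursue: measures as test objects, testing only on doubling cubes, and $p>2$.
\end{rem}

\section{Proof of the main theorem}

Clearly (a) implies (b), and (b) implies (c) with $b = \chi_B$ and $F = B$. We assume (c), and prove (a) and the weak type estimate.

\subsection{Scales}
In the general case put $\sigma = 2$ and $N = 1$. In the geometrically doubling case put $\sigma = 1$. In both cases $\sigma < \kappa$ and
\begin{equation}\label{eq:schur}
\int_{B(y,r)} \frac{d\mu(x)}{V(x,\sigma r)} \le N.
\end{equation}
In the first case this holds because $B(y,r) \subset B(x,2r)$ for $x \in B(y,r)$. In the second, each of the $N$ covering balls contributes at most $1$.

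Fix $q \in (1,4/3]$ with $\sigma q^3 \le \kappa$, and set
\[
r_l = q^l, \qquad \rho_l = \sum_{i=-\infty}^l r_i, \qquad I_l = [r_{l-2}, r_{l-1}).
\]
Fix an integer $m \ge 1$ such that $3\rho_{l-m} \le r_l - r_{l-1}$ for all $l$. Then also $\rho_{l-m} < r_{l-2}/2$. Define
\[
\tau_l(x,y) = \frac{\chi_{B(x,r_{l-1})}(y)}{V(x,\sigma r_{l+1})}, \qquad T_l f(x) = \int \tau_l(x,y)f(y)\,d\mu(y), \qquad \Theta_l = T_l 1.
\]
We have $0 < \Theta_l \le 1$ and $\int \tau_l(x,y)\,d\mu(x) \le N$.

For $k,n \ge 0$ let $\phi_k = \phi(\min(1,q^{1-k}))$, $\psi_k = \phi_k/\sqrt{k+1}$ and $\omega_n = \omega(q^{-2^n})$. By \eqref{eq:dini} and monotonicity,
\begin{equation}\label{eq:sums}
\sum_k \sqrt{k+1}\,\phi_k = \sum_k (k+1)\psi_k < \infty, \qquad \sum_n 2^{n/2}\omega_n < \infty.
\end{equation}
If $t \in I_j$, then $D \in I_l$ for some $l \ge j$. Therefore
\begin{equation}\label{eq:shells}
\frac{\phi(t/D)}{V(x,\kappa D)} \le \sum_{l \ge j}\phi_{l-j}\tau_l(x,y), \qquad t \in I_j.
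\end{equation}
In particular $s_t(x,\cdot) \in L^1(\mu) \cap L^\infty(\mu)$.

The hypotheses are invariant under multiplying $d$ and $t$ by the same constant. By monotone convergence it is therefore enough to estimate the part of $S$ where $t \in I_j$ with $j \ge 1$. In this section sums over $j$ run over $j \ge 1$.

\subsection{A Markov chain}
For $l \ge 1$ define
\[
J_l(x,y) = \frac{\chi_{\{d(x,y)<r_l\}}}{4N}\Big(\frac{1}{V(x,\sigma r_l)} + \frac{1}{V(y,\sigma r_l)}\Big).
\]
By \eqref{eq:schur} we have $p_l(x) := 1 - \int J_l(x,y)\,d\mu(y) \ge 1/2$. Hence
\[
P_l f(x) = p_l(x)f(x) + \int J_l(x,y)f(y)\,d\mu(y)
\]
is a Markov operator, symmetric with respect to $\mu$. The choice of $m$ gives
\begin{equation}\label{eq:tauJ}
\tau_l(x,y) \le 4NJ_l(x',y') \quad \text{if } d(x,x') \le 2\rho_{l-m} \text{ and } d(y,y') \le \rho_{l-m}.
\end{equation}
Put $A_l = P_l\cdots P_1$ for $l \ge 1$, and let $P_l$ and $A_l$ be the identity for $l \le 0$.

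Let $(\xi_l)$ be the Markov chain with $\xi_l = \xi_0$ for $l \le 0$, which passes from $\xi_{l-1}$ to $\xi_l$ according to $P_l$. Then $d(\xi_0,\xi_l) < \rho_l$. We write $\PP_x$ and $\E_x$ when $\xi_0 = x$, and we set $\PP = \int \PP_x\,d\mu(x)$ and $\E = \int \E_x\,d\mu(x)$. Under the $\sigma$-finite measure $\PP$, each $\xi_l$ has distribution $\mu$. By the Markov property and symmetry,
\begin{equation}\label{eq:mart}
\E[f(\xi_0)\Phi(\xi_i,\dots,\xi_l)] = \E[A_if(\xi_i)\Phi(\xi_i,\dots,\xi_l)], \qquad i \le l.
\end{equation}
So $A_lf(\xi_l)$ is a reverse martingale, and Doob's inequality gives
\begin{equation}\label{eq:doob}
\PP\big(\sup_l A_l|f|(\xi_l) > \lambda\big) \le \lambda^{-1}\|f\|_{L^1(\mu)}.
\end{equation}

\begin{lem}\label{lem:max}
Let $H(f,L)$ be the union of the balls $B(x,\rho_{l-m})$ over all $x \in X$ and $l \in \Z$ with $T_l|f|(x) > L$. Then $\mu(H(f,L)) \lesssim L^{-1}\|f\|_{L^1(\mu)}$.
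\end{lem}
\begin{proof}
By scaling we may consider only $l \ge 1$. Suppose that $T_l|f|(x) > L$ and $d(x,x') \le 2\rho_{l-m}$. Using $p_i \ge 1/2$, then \eqref{eq:mart} and \eqref{eq:tauJ}, we get
\begin{align*}
A_l|f|(x') &\ge 2^{-m}\int J_l(x',y)A_{l-m}|f|(y)\,d\mu(y) \\
&= 2^{-m}\E[|f(\xi_0)|J_l(x',\xi_{l-m})] > \frac{2^{-m}L}{4N}.
\end{align*}
Start the chain at a point of $B(x,\rho_{l-m})$. With probability at least $2^{-m}$ we have $\xi_l = \xi_{l-m}$, and then the estimate applies to $x' = \xi_l$. Integrate over the starting points in $H(f,L)$ and use \eqref{eq:doob}.
\end{proof}

\subsection{Comparison with averages}
Let $h \ge 1$ satisfy $h - 1 \in L^1(\mu)$, and let $f$ satisfy $\int |f|^2h^{-1}\,d\mu < \infty$. Given $L \ge 1$, define
\begin{gather*}
g_l = \frac{A_lf}{A_lh}, \qquad R_j(x) = \E_x\, g_{j-m}(\xi_{j-m}), \qquad e_t = \theta_tf - R_j\theta_th \quad (t \in I_j), \\
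Y_j = \{x:\, T_lh(x) \le L \text{ for all } l \ge j\}.
\end{gather*}

\begin{prop}\label{prop:key}
With a constant depending also on $L$,
\[
\sum_j \int_{Y_j}\Big(\int_{I_j}|e_t|^2\,\frac{dt}{t} + \sum_{l \ge j}\psi_{l-j}\Theta_l^2|R_j - g_l|^2\Big)\,d\mu \lesssim \int \frac{|f|^2}{h}\,d\mu.
\]
\end{prop}
\begin{proof}
Write $\E^h[W] = \E[h(\xi_0)W]$ and $G_l = g_l(\xi_l)$. Let
\[
E_l = \E^h|G_l|^2 = \int \frac{|A_lf|^2}{A_lh}\,d\mu.
\]
By Cauchy--Schwarz, $E_l \le E_0 = \int |f|^2h^{-1}\,d\mu$. For $i \le l$ and $\Phi(\xi_l)$ square integrable with respect to $\E^h$, \eqref{eq:mart} gives
\begin{equation}\label{eq:orth}
\E^h[(G_i - G_l)\Phi(\xi_l)] = 0, \qquad \E^h|G_i - G_l|^2 = E_i - E_l.
\end{equation}
Thus $E_l$ is non-increasing, and for any integers $i \le i'$
\begin{equation}\label{eq:tele}
\sum_j (E_{j+i} - E_{j+i'}) \le (i'-i)E_0.
\end{equation}

For $l \ge 1$ set
\[
\Delta_l(x) = \int J_l(x,y)A_{l-m}h(y)|g_{l-m}(y) - g_l(x)|^2\,d\mu(y) + |g_{l-m}(x) - g_l(x)|^2.
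\]
In $\E^h|G_{l-m} - G_l|^2$ keep only the paths which stay in place from time $l-m$ to time $l-1$. By \eqref{eq:mart} and $A_{l-m}h \ge 1$, this gives
\begin{equation}\label{eq:poincare}
\int \Delta_l\,d\mu \le 2^m(E_{l-m} - E_l).
\end{equation}

Next, let $U_l[W](x) = \E^h[\tau_l(x,\xi_0)|W|^2]$. Then $U_l[1] = T_lh$. If $W$ does not depend on $x$, then
\begin{equation}\label{eq:U}
\int U_l[W]\,d\mu \le N\,\E^h|W|^2.
\end{equation}
Moreover, \eqref{eq:tauJ} and \eqref{eq:mart} show that
\begin{equation}\label{eq:UD}
U_l[G_{l-m} - g_l(x')](x) \le 4N\Delta_l(x') \quad \text{if } d(x,x') \le \rho_{l-m}.
\end{equation}

Let $l \ge j$ and $x \in Y_j$. Take an independent copy $\xi'$ of the chain, started at $x$. Put $G_i' = g_i(\xi_i')$ and $x' = \xi'_{l-m}$. Then $R_j(x)$ is the expectation of $G'_{j-m}$, and
\begin{align*}
G_{j-m} - G'_{j-m} = {}& (G_{j-m} - G_{l-m}) + (G_{l-m} - g_l(x')) \\
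&+ (g_l(x') - g_{l-m}(x')) + (G'_{l-m} - G'_{j-m}).
\end{align*}
By Jensen's inequality, \eqref{eq:UD} and $T_lh(x) \le L$,
\begin{align*}
U_l[G_{j-m} - R_j(x)](x) \lesssim {}& U_l[G_{j-m} - G_{l-m}](x) \\
&+ \E_x\big[\Delta_l(\xi_{l-m}) + |G_{j-m} - G_{l-m}|^2\big].
\end{align*}
We integrate this using \eqref{eq:orth}, \eqref{eq:poincare}, \eqref{eq:U} and $\E \le \E^h$, and obtain
\begin{equation}\label{eq:osc}
\int_{Y_j}U_l[G_{j-m} - R_j(x)](x)\,d\mu(x) \lesssim E_{j-m} - E_l.
\end{equation}

Since $h \ge 1$, we have $\Theta_l(x)|R_j(x) - g_l(x)|^2 \le U_l[R_j(x) - g_l(x)](x)$. Insert $G_{j-m}$ and $G_{l-m}$ in this difference, and apply \eqref{eq:osc}, \eqref{eq:U} and \eqref{eq:UD} with $x' = x$. This yields
\[
\int_{Y_j}\Theta_l|R_j - g_l|^2\,d\mu \lesssim E_{j-m} - E_l.
\]
By \eqref{eq:tele} and \eqref{eq:sums}, the second term of the proposition is $\lesssim \sum_k \psi_k(k+m)E_0 \lesssim E_0$.

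For the first term fix $x \in Y_j$ and $t \in I_j$. Write $s = s_t(x,\cdot)$ and $i_n = j-m+1-2^n$ for $n \ge 0$. We have $e_t(x) = \E^h[s(\xi_0)(G_0 - R_j(x))]$, and $G_{i_n} = G_0$ for large $n$. So \eqref{eq:orth} gives
\[
e_t(x) = \sum_{n \ge 0}\E^h\big[(s(\xi_0) - s(\xi_{i_n}))(G_{i_{n+1}} - G_{i_n})\big] + \E^h\big[s(\xi_0)(G_{j-m} - R_j(x))\big].
\]
Here $d(\xi_0,\xi_{i_n}) < q^{1-2^n}\rho_{j-m} < q^{1-2^n}t/2$. By the kernel estimates, \eqref{eq:shells} and Cauchy--Schwarz,
\begin{align*}
|e_t(x)| \le L^{1/2}\sum_{k \ge 0}\phi_k\Big(&\sum_{n \ge 0}\omega_nU_{j+k}[G_{i_{n+1}} - G_{i_n}](x)^{1/2} \\
&+ U_{j+k}[G_{j-m} - R_j(x)](x)^{1/2}\Big).
\end{align*}
Take the $L^2$ norm in $(j,x,t)$. By Minkowski's inequality, \eqref{eq:U}, \eqref{eq:osc} and \eqref{eq:tele}, it is at most a constant times
\[
\sum_k \phi_k\Big(\sum_n 2^{n/2}\omega_n + \sqrt{k+m}\Big)E_0^{1/2} \lesssim E_0^{1/2}. \qedhere
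\]
\end{proof}

Besides $h = 1$, we will use $h = 1+|f|$ with $f \in L^1(\mu)$. In this case $E_0 \le \|f\|_{L^1(\mu)}$. Let $R_j'$ and $e_t'$ be the objects associated with $|f|$ and the same $h$. Then $|R_j| \le R_j' \le 1$ and $\theta_t1 = (1-R_j')\theta_th - e_t'$. Eliminating $\theta_th$, we get
\begin{equation}\label{eq:elim}
|(1-R_j')\theta_tf - R_j\theta_t1| \le |e_t| + |e_t'|, \qquad t \in I_j.
\end{equation}
Note also that if $B(x,\rho_{j-m}) \not\subset H(f,L)$, then $x \in Y_j$, where $Y_j$ is defined with the constant $L+1$.

\subsection{Splitting the Carleson measure}
Let $a_j(x) = \int_{I_j}|\theta_t1(x)|^2\frac{dt}{t}$. By \eqref{eq:shells}, Cauchy--Schwarz and \eqref{eq:sums},
\[
a_j \lesssim \Big(\sum_{l \ge j}\phi_{l-j}\Theta_l\Big)^2 \lesssim \sum_{l \ge j}\psi_{l-j}\Theta_l^2.
\]
Dividing $a_j$ in proportion to the terms of the last sum, we write
\[
a_j = \sum_{l \ge j}c_{j,l}, \qquad 0 \le c_{j,l} \lesssim \psi_{l-j}\Theta_l^2.
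\]
Put $c_l = \sum_{j \le l}c_{j,l}$, so that $c_l \lesssim \Theta_l^2$. For a small $\epsilon > 0$ define
\[
w_l = 1 \quad (l \le 0), \qquad w_l = P_lw_{l-1} - \epsilon c_l \quad (l \ge 1).
\]
These are bounded Borel functions, defined at every point, and $w_l \le 1$. We will show that they are non-negative. This is the form which the Carleson condition takes for our chain.

\subsection{Testing on a ball with thin boundary}
Set $\eta = (1-\gamma)/(5K)$.

\begin{lem}\label{lem:ball}
The following holds if $\epsilon$ is small enough. Let $i \in \Z$, and suppose that $w_l \ge 0$ for all $l \le i$. If $B = B(z,r)$ satisfies $\mu(B \setminus B(z,r-2\rho_i)) \le \eta\mu(B)$, then $\int_B w_i\,d\mu \ge \eta\mu(B)$.
\end{lem}
\begin{proof}
We may assume that $i \ge 1$. Take $b$ and $F$ from (c), and note that $\|b\|_{L^1(\mu)} \le 2K\mu(B)$. By Lemma \ref{lem:max} there is $L \lesssim 1$ with $\mu(H(b,L)) \le \eta\mu(B)$. Put $F' = F \setminus H(b,L)$ and $\beta = |b|\chi_{X \setminus F'}$. Then
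\[
|b| \le K + \beta, \qquad \int\beta\,d\mu \le (\gamma + K\eta)\mu(B).
\]
Let $B_l = B(z,r-\rho_l)$ and $Z_l = \{|A_lb| > A_l\beta + K\eta\}$. We claim that
\begin{equation}\label{eq:claim}
\sum_{l \ge 1}\int_{B_l \cap Z_l}c_l\,d\mu \lesssim \mu(B).
\end{equation}

We use Proposition \ref{prop:key} with $f = b$, $h = 1+|b|$ and the constant $L+1$. Points $x \in Z_l$ have two properties. First, $|g_l(x)| \gtrsim 1$, because $A_lh \le 1+K+A_l\beta$. Second, $d(x,F') \le \rho_l$, because otherwise $A_l\beta(x) = A_l|b|(x)$.

Call $(x,j)$ regular if $x \in B_j$ and $d(x,F') < \min(\rho_{j-m}, r_{j-2}/K)$. Write $c_l = \sum_{j \le l}c_{j,l}$ in \eqref{eq:claim}. If $x \in B_l \cap Z_l$ and $(x,j)$ is not regular, then $r_j \lesssim d(x,F') \le \rho_l$. For given $x$ and $k = l-j$, this happens for $\lesssim k+1$ values of $j$. These terms contribute $\lesssim \sum_k(k+1)\psi_k\,\mu(B) \lesssim \mu(B)$.

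If $(x,j)$ is regular, then $x \in Y_j$, and every $t \in I_j$ satisfies $Kd(x,F) < t < \delta_B(x)$. Since $1 \lesssim |R_j|^2 + |R_j - g_l|^2$ on $Z_l$, we have
\[
\sum_{l \ge j}c_{j,l}\chi_{Z_l} \lesssim a_j|R_j|^2 + \sum_{l \ge j}\psi_{l-j}\Theta_l^2|R_j - g_l|^2.
\]
By \eqref{eq:elim},
\[
a_j|R_j|^2 \lesssim \int_{I_j}\big(|\theta_tb|^2 + |e_t|^2 + |e_t'|^2\big)\frac{dt}{t}.
\]
Hence \eqref{eq:test} and Proposition \ref{prop:key} bound the regular terms by $C\mu(B)$. This proves \eqref{eq:claim}.

Now consider
\[
\Psi_l = \big(|A_lb| - A_l\beta - Kw_l - K\eta\big)_+, \qquad 0 \le l \le i.
\]
We have $\Psi_0 = 0$. Since $w_l \ge 0$, the function $\Psi_l$ vanishes outside $Z_l$. By convexity, therefore,
\[
\Psi_l \le P_l\Psi_{l-1} + K\epsilon c_l\chi_{Z_l}.
\]
Also $P_l\chi_{B_l} \le \chi_{B_{l-1}}$, so $\int_{B_l}P_l\Psi_{l-1}\,d\mu \le \int_{B_{l-1}}\Psi_{l-1}\,d\mu$. Iterating and using \eqref{eq:claim}, we get $\int_{B_i}\Psi_i\,d\mu \le K\eta\mu(B)$ if $\epsilon$ is small. Consequently
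\[
\int_{B_i}(|A_ib| - A_i\beta)\,d\mu \le K\int_Bw_i\,d\mu + 2K\eta\mu(B).
\]
On the other hand, $u(x) = \PP_x(\xi_i \in B_i)$ lies in $[0,1]$ and equals $1$ on $B(z,r-2\rho_i)$. By \eqref{eq:mart}, the left-hand side above is at least
\begin{align*}
\Big|\int bu\,d\mu\Big| - \int\beta u\,d\mu &\ge \mu(B) - \int_B(K+\beta)(1-u)\,d\mu - \int\beta u\,d\mu \\
&\ge (1-\gamma-2K\eta)\mu(B) = 3K\eta\mu(B).
\end{align*}
Comparing the two bounds proves the lemma.
\end{proof}

\subsection{Induction on scales}

\begin{lem}\label{lem:pos}
If $\epsilon$ is small enough, then $w_l \ge w_{l-1}/2 \ge 0$ everywhere, for all $l$.
\end{lem}
\begin{proof}
This is clear for $l \le 0$. Let $l \ge 1$, and assume it for all smaller indices. Fix $z \in X$ and write $\Theta = \Theta_l(z)$. Let $n$ be the least positive integer with $(1-\eta)^n \le \Theta$, so that $n \lesssim 1 + \log(1/\Theta)$. Put $\ell = (r_l - r_{l-1})/n$.

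At least one of the radii $r = r_{l-1} + \nu\ell$, $1 \le \nu \le n$, satisfies $V(z,r-\ell) \ge (1-\eta)V(z,r)$. Otherwise we would have
\[
V(z,r_{l-1}) < (1-\eta)^nV(z,r_l) \le \Theta V(z,r_l) \le V(z,r_{l-1}).
\]
Let $B = B(z,r)$ for such a radius, and let $i$ be the largest integer with $2\rho_i \le \ell$. Then $i < l$ and $q^{l-i} \lesssim n$. It follows that
\[
2^{i-l} \gtrsim n^{-\log 2/\log q} \gtrsim \Theta.
\]
By the induction hypothesis, Lemma \ref{lem:ball} applies to $B$ and $i$, and $w_{l-1} \ge 2^{i-l}w_i$. Therefore
\[
\int J_l(z,y)w_{l-1}(y)\,d\mu(y) \ge \frac{2^{i-l}}{4NV(z,\sigma r_l)}\int_Bw_i\,d\mu \ge \frac{2^{i-l}\eta\Theta}{4N} \gtrsim \Theta^2 \gtrsim c_l(z).
\]
The constants do not depend on $z$, $l$ or $\epsilon$. So for small $\epsilon$ this integral is at least $\epsilon c_l(z)$, and then $w_l(z) \ge p_l(z)w_{l-1}(z) \ge w_{l-1}(z)/2$.
\end{proof}

\subsection{End of the proof}
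Fix $\epsilon \gtrsim 1$ as in Lemma \ref{lem:pos}. Let $f$ and $h$ be as in Proposition \ref{prop:key}, and put $v_l = A_lh + 1 - w_l$. Then $v_0 = h$ and $v_l = P_lv_{l-1} + \epsilon c_l$. Both $v_l$ and $P_lv_{l-1}$ lie between $A_lh$ and $2A_lh$. Using this and then Cauchy--Schwarz, we get
\[
\frac{\epsilon}{4}c_l|g_l|^2 + \frac{|A_lf|^2}{v_l} \le \frac{|A_lf|^2}{P_lv_{l-1}} \le P_l\Big(\frac{|A_{l-1}f|^2}{v_{l-1}}\Big).
\]
Integrating and summing over $l$ gives $\sum_l\int c_l|g_l|^2\,d\mu \lesssim \int|f|^2h^{-1}\,d\mu$. Since
\[
a_j|R_j|^2 \le 2\sum_{l \ge j}c_{j,l}\big(|g_l|^2 + |R_j - g_l|^2\big),
\]
Proposition \ref{prop:key} now yields
\begin{equation}\label{eq:final}
\sum_j\int_{Y_j}\int_{I_j}\big(|R_j\theta_t1|^2 + |e_t|^2\big)\frac{dt}{t}\,d\mu \lesssim \int\frac{|f|^2}{h}\,d\mu.
\end{equation}
Take $h = 1$ and $L = 1$. Then $Y_j = X$ and $\theta_tf = R_j\theta_t1 + e_t$, so \eqref{eq:final} proves (a).

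Finally, let $f \in L^1(\mu)$, $h = 1+|f|$ and $L = 2$. Set
\[
H = H(f,1) \cup \big\{x:\, \PP_x\big(\sup_lA_l|f|(\xi_l) > 1\big) > 1/2\big\}.
\]
By Lemma \ref{lem:max} and \eqref{eq:doob}, $\mu(H) \lesssim \|f\|_{L^1(\mu)}$. If $x \notin H$, then for every $j$ we have $x \in Y_j$ and
\[
1 - R_j'(x) = \E_x\big[1/A_{j-m}h(\xi_{j-m})\big] \ge 1/4.
\]
Thus \eqref{eq:elim} and \eqref{eq:final} give $\int_{X \setminus H}(Sf)^2\,d\mu \lesssim \|f\|_{L^1(\mu)}$ for the truncated square function. Hence $\mu(\{Sf > 1\}) \lesssim \|f\|_{L^1(\mu)}$. Homogeneity and interpolation complete the proof of Theorem \ref{thm:main}.

\section{Proofs of the corollaries}

\subsection{Proof of Corollary \ref{cor:global}}
Let $(x,t) \in \widehat B$ and $t \in I_j$, where now $j \in \Z$. By \eqref{eq:shells},
\[
|\theta_t(b\chi_{X \setminus B})(x)| \lesssim \sum_{k:\, r_{j+k-1} > \delta_B(x)}\phi_k.
\]
For fixed $x$ and $k$, at most $k+1$ values of $j$ satisfy $r_{j-2} < \delta_B(x) < r_{j+k-1}$. Minkowski's inequality and \eqref{eq:sums} therefore give
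\[
\int_0^{\delta_B(x)}|\theta_t(b\chi_{X \setminus B})(x)|^2\frac{dt}{t} \lesssim 1.
\]
So \eqref{eq:global} is equivalent to the same estimate for $b\chi_B$. That estimate follows from (a). Conversely, it gives (c) with $F = B$ and a multiple of $b\chi_B$.

In $\R^n$, decompose the open cube $B$ into Whitney cubes $Q$ such that $\ell(Q) \sim \delta_B$ on $Q$ and $\sum_Q\chi_{3Q} \lesssim \chi_B$. Since $|\theta_tb| \lesssim 1$, the left-hand side of \eqref{eq:global} is at most
\[
\sum_Q\Big(\iint_{Q \times (0,\ell(Q))}|\theta_tb|^2\,d\mu\frac{dt}{t} + C\mu(Q)\Big) \lesssim \sum_Q\mu(3Q) \lesssim \mu(B).
\]

\subsection{Proof of Corollary \ref{cor:weak}}
By Lemma \ref{lem:max} there is $L \lesssim 1$ such that $F' = F \setminus H(b,L)$ satisfies \eqref{eq:accr}, with $(1+\gamma)/2$ in place of $\gamma$. Let $x \in F'$ and $x' \in B \setminus \{x\}$. We have $T_l|b|(x) \le L$ for all $l$, so \eqref{eq:xsmooth} and \eqref{eq:shells} give
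\[
|\theta_tb(x')| \le |\theta_tb(x)| + C\omega(d(x,x')/t), \qquad t > 2d(x,x').
\]
By \eqref{eq:sums} we have $\sum_n 2^n\omega_n^2 < \infty$, and hence $\int_0^1\omega(u)^2\frac{du}{u} < \infty$. It follows that
\[
\int_{2d(x,x')<t<r}|\theta_tb(x')|^2\frac{dt}{t} \lesssim 1.
\]
Optimizing over $x \in F'$, we obtain \eqref{eq:test} for $F'$ with a larger $K$. Thus (c) holds.

\section{Proof of Theorem \ref{thm:sharp}}

\subsection{Building blocks}
We use the classical imaginary Riesz products (see \cite{Z}). For integers $a,n \ge 1$ let
\[
u_{a,n}(y) = \operatorname{Im}\prod_{j=a}^{a+n-1}\Big(1 + \frac{\mathrm{i}}{\sqrt n}\cos(2\pi4^jy)\Big)
\]
and
\[
k_{a,n}(x,y) = 4^a(1 - 4^a|x-y|)_+\,u_{a,n}(y).
\]
We have $|u_{a,n}| \le 2$ and $|u_{a,n}'| \lesssim 4^{a+n}$. So $|k_{a,n}| \lesssim 4^a$, and $k_{a,n}$ has Lipschitz constant $\lesssim 4^{2a+n}$ in each variable.

Integrating a $4^{-a}$-periodic function against the triangular factor gives its mean. Also, the sums $\sum_j\varepsilon_j4^j$ with $\varepsilon_j \in \{0,\pm1\}$ are distinct. Hence $\int k_{a,n}(x,y)\,dy = 0$, and
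\[
\int k_{a,n}(x,y)\cos(2\pi4^jy)\,dy =
\begin{cases}
O(4^{j-a}), & j < a, \\
1/(2\sqrt n), & a \le j < a+n, \\
0, & j \ge a+n.
\end{cases}
\]
Let $f_M(y) = \chi_{[-1,2]}(y)\sum_{j=1}^{3M}\cos(2\pi4^jy)$, so that $\|f_M\|_{L^2}^2 \sim M$. For $x \in [0,1]$, the integral $\int k_{a,n}(x,y)f_M(y)\,dy$ is always at least $-C$. It is at least $\sqrt n/2 - C$ if $a+n \le 3M$.

Suppose that $\alpha_n \ge 0$, $\sum\alpha_n < \infty$ and $\sum\sqrt n\,\alpha_n = \infty$. Put $s_t = 0$ for $t \ge 1$. For $4^{-a} \le t < 4^{1-a}$, $a \ge 1$, use one of the two definitions
\begin{equation}\label{eq:examples}
s_t = c\sum_{n=1}^{a-1}\alpha_nk_{a-n,n} \qquad \text{or} \qquad s_t = c\sum_{n=1}^\infty\alpha_nk_{a,n},
\end{equation}
where $c > 0$ is small. In both cases $\theta_t1 = 0$. For $x \in [0,1]$ and $M < a \le 2M$,
\[
\theta_tf_M(x) \ge \frac c2\sum_{n \le M}\sqrt n\,\alpha_n - C.
\]
Thus $\|Sf_M\|_{L^2}^2/M \to \infty$, and (a) fails. It remains to choose the $\alpha_n$ so that the kernel estimates and (b) hold.

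\subsection{The case where the integral of $\phi$ diverges}
Here $\sum\sqrt n\,\phi(4^{-n-1}) = \infty$. Put $y_n = \min(\sqrt n\,\phi(4^{-n-1}), 1/n)$. By Cauchy condensation, $\sum y_n = \infty$. Define
\[
\alpha_n = \frac{y_n}{\sqrt n\,(1 + y_1 + \dots + y_n)}.
\]
Then $\alpha_n \le \min(\phi(4^{-n-1}), n^{-3/2})$. The Abel--Dini theorem gives $\sum\sqrt n\,\alpha_n = \infty$ and $\sum n^2\alpha_n^2 < \infty$.

Use the first kernel in \eqref{eq:examples}. Its $n$-th term contributes to the left-hand side of \eqref{eq:size}, \eqref{eq:smooth} or \eqref{eq:xsmooth} only if $D \le 4^{n+1}t$, and in that case $\alpha_n \le \phi(t/D)$. The function $k_{a-n,n}$ has size $\lesssim (4^nt)^{-1}$ and Lipschitz constant $\lesssim (4^nt)^{-1}t^{-1}$. Since $v \lesssim \omega(v)$ by concavity, summing a geometric series gives the three estimates.

On $\widehat B$ we have $|\theta_t\chi_B(x)| = |\theta_t\chi_{\R \setminus B}(x)| \lesssim \sum_{n:\, 4^nt > \delta_B(x)}\alpha_n$. By Hardy's inequality,
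\[
\int_0^{\delta_B(x)}|\theta_t\chi_B(x)|^2\frac{dt}{t} \lesssim \sum_{i \ge 1}\Big(\sum_{n \ge i}\alpha_n\Big)^2 \le 4\sum_nn^2\alpha_n^2 < \infty.
\]
This is (b).

\subsection{The case where the integral of $\omega$ diverges}
Let $\alpha_n = \omega(16^{-n}) - \omega(16^{-n-1})$. Then $\sum\alpha_n < \infty$ and
\[
2\sum_n\sqrt n\,\alpha_n \ge \sum_nn^{-1/2}\omega(16^{-n}) = \infty.
\]
Use the second kernel in \eqref{eq:examples}. It is bounded by $C/t$ and vanishes for $|x-y| \ge t$. If one variable is moved by $vt$, where $0<v<1/2$, the kernel changes by at most $Ct^{-1}$ times
\[
\sum_n\alpha_n\min(1,4^nv) \le \sum_{n:\, 16^{-n} \le v}\alpha_n + \sum_{n:\, 16^{-n} > v}\omega(v)4^{-n} \le 2\omega(v).
\]
Here we used that $\omega(u)/u$ is non-increasing. Only $D \le 3t$ matters, and $\phi(1/3) > 0$, so the kernel estimates hold. Finally, $\theta_t\chi_B = 0$ on $\widehat B$, which gives (b). This proves (i).

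\subsection{The case $\kappa < 2$}
The $n$-th star consists of a centre $o_n$ and $n$ leaves. The leaves are at distance $1$ from $o_n$ and at distance $2$ from each other. Let $X$ be the disjoint union of these stars, with distance $3\max(n,n')$ between points of the $n$-th and $n'$-th stars when $n \ne n'$. Let $\mu$ be the counting measure.

Choose $t_0 \in (0,1)$ with $\kappa(1+t_0) \le 2$, and put $c = \phi(t_0/4)/2$. For $t_0/2 < t < t_0$ and each leaf $x$ of the $n$-th star, set $s_t(x,o_n) = c$ and $s_t(x,x) = -c$. Let all other values of the kernel be zero.

Then \eqref{eq:size} holds because $V(x,2) = 2$ for each leaf $x$. Condition \eqref{eq:smooth} is vacuous for these $t$. Condition (b) holds because $|\theta_t\chi_B| \le c\chi_{(t_0/2,t_0)}(t)$. However, $\|S\chi_{\{o_n\}}\|_{L^2(\mu)}^2 = nc^2\log 2$ is unbounded in $n$. This proves (ii).

\end{document}
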